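\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phii}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Self-improvement of fractional Hardy inequalities via truncation]{Self-improvement of fractional Hardy inequalities via truncation of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26D10 (30L15; 35A23; 46E35)}
\keywords{Fractional Hardy inequality, self-improvement, doubling measure, truncated kernel, Cheeger inequality.}

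\begin{abstract}
We give a short, elementary proof of the theorem of Eriksson-Bique and Kline that a $(\theta,p)$-Hardy inequality in a complete doubling metric measure space survives small changes of $\theta$ and $p$. Averaging over Whitney balls shows that the singularity of the kernel can be cut off without affecting the validity of the inequality. A single substitution then carries the truncated inequality from one pair of parameters to another. The argument also covers unbounded open sets and the endpoint $p=1$, and it shows that the validity of the inequality depends only on the product $\theta p$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The purpose of this paper is to give a direct proof of the self-improvement theorem for fractional Hardy inequalities due to Eriksson-Bique and Kline \cite{EBK}. The proof takes place in the given space, and it uses only the doubling condition, Jensen's inequality and two inequalities between real numbers. It also yields a stronger conclusion under weaker hypotheses.

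\subsection{Fractional Hardy inequalities}

Throughout, $(Z,d,\nu)$ is a complete metric space with a doubling measure $\nu$, whose doubling constant is $C_\nu$. We fix a closed set $E\subset Z$ and write
\[
\Omega:=Z\setminus E,\qquad \delta(x):=d(x,E),\qquad V(x,r):=\nu(B(x,r)).
\]
We assume that $E\ne\varnothing$, since otherwise $\delta\equiv\infty$ and there is nothing to prove. For $s,p>0$, set
\[
H_{s,p}(u):=\int_\Omega\frac{|u|^p}{\delta^{s}}\,d\nu,\qquad
\cE_{s,p}(u):=\int_Z\int_Z\frac{|u(x)-u(y)|^p}{d(x,y)^{s}\,V(x,d(x,y))}\,d\nu(y)\,d\nu(x).
\]
Given $0<\theta<1$ and $1\le p<\infty$, the set $\Omega$ satisfies a \emph{$(\theta,p)$-Hardy inequality} with constant $C_{\theta,p}\ge1$ if
\begin{equation}\label{eq:Hardy}
H_{\theta p,p}(u)\le C_{\theta,p}\,\cE_{\theta p,p}(u)\qquad\text{for all }u\in\Lip_c(\Omega).
\end{equation}
Here $\Lip_c(\Omega)$ consists of the Lipschitz functions on $Z$ whose support is a compact subset of $\Omega$. For Euclidean inequalities of this kind, including the variant with integration over $\Omega\times\Omega$, see \cite{Dyda,DV,FS,MS}.

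For the classical Hardy inequality, which has a gradient on the right-hand side, stability in the exponent was proved by Koskela and Zhong \cite{KZ}, and stability under distance weights by Lehrb\"ack \cite{L}. In the fractional setting, Ihnatsyeva, Mohanta and V\"ah\"akangas \cite{IMV} proved self-improvement of \emph{pointwise} Hardy inequalities in geodesic spaces. The integral inequality \eqref{eq:Hardy} was treated in \cite{EBK}. We prove the following.

\begin{thm}\label{thm:main}
Let $0<\theta_0<1$ and $1\le p_0<\infty$, and suppose that $\Omega$ satisfies a $(\theta_0,p_0)$-Hardy inequality with constant $C_{\theta_0,p_0}$. Then there is $c=c(\theta_0,p_0,C_\nu)>0$ such that $\Omega$ satisfies a $(\theta,p)$-Hardy inequality for all $0<\theta<1$ and $1\le p<\infty$ with
\begin{equation}\label{eq:range}
|\theta p-\theta_0p_0|\le c\,C_{\theta_0,p_0}^{-1/p_0}.
\end{equation}
In particular, if $p_0>1$, there is $\eps_0=\eps_0(\theta_0,p_0,C_{\theta_0,p_0},C_\nu)>0$ such that $\Omega$ satisfies a $(\theta,p)$-Hardy inequality whenever $|\theta-\theta_0|<\eps_0$ and $|p-p_0|<\eps_0$.
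\end{thm}

For bounded $\Omega$, the last assertion is \cite[Theorem~1.3]{EBK}. We do not assume that $\Omega$ is bounded, and \eqref{eq:range} does not require $p$ to be close to $p_0$.

The proof in \cite{EBK} is the only earlier one that we know of. It localizes the problem to a compact space and transfers it to a hyperbolic filling by means of the trace and extension theorems of \cite{BBS}. In the filling it combines the theorem of \cite{KZ} with a new theory of regularizable weights. These intermediate results have their own interest, but we use none of them. Their place is taken by Theorems~\ref{thm:truncation} and~\ref{thm:substitution} below.

\subsection{Equivalence with a truncated inequality}

We cut off the singularity of the kernel by replacing $d(x,y)$ with
\[
\rho(x,y):=\max\{d(x,y),\,\delta(x),\,\delta(y)\}.
\]
The resulting energy is
\[
\cF_{s,p}(u):=\int_Z\int_Z\frac{|u(x)-u(y)|^p}{\rho(x,y)^{s}\,V(x,\rho(x,y))}\,d\nu(y)\,d\nu(x).
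\]
Let $L^\infty_c(\Omega)$ denote the bounded Borel functions on $Z$ that vanish outside a compact subset of $\Omega$. We say that $\Omega$ satisfies the \emph{truncated inequality $T(s,p)$} with constant $A\ge1$ if
\[
H_{s,p}(u)\le A\,\cF_{s,p}(u)\qquad\text{for all }u\in L^\infty_c(\Omega).
\]

\begin{thm}\label{thm:truncation}
Let $0<\theta<1$ and $1\le p<\infty$. Then $\Omega$ satisfies a $(\theta,p)$-Hardy inequality if and only if it satisfies $T(\theta p,p)$. If the former holds with constant $C_{\theta,p}$, then the latter holds with constant $C(\theta,p,C_\nu)\,C_{\theta,p}$.
\end{thm}

The proof tests \eqref{eq:Hardy} with an average of $u$ at the scale $\delta(x)$. Smoothing at this scale is a standard device. It is used for classical Hardy inequalities in \cite[Section~3]{EBK}, where the separation of Whitney scales from larger scales is stressed, and Dyda and V\"ah\"akangas \cite{DV} use a local maximal function in a similar role.

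\subsection{Towards full improvement: a power substitution}

For the truncated inequality, both parameters can be changed in one step.

\begin{thm}\label{thm:substitution}
Let $s_0>0$ and $1\le p_0<\infty$, and suppose that $\Omega$ satisfies $T(s_0,p_0)$ with constant $A$. Then there is $c=c(s_0,p_0,C_\nu)>0$ such that $\Omega$ satisfies $T(s,p)$ whenever $|s-s_0|\le cA^{-1/p_0}$ and $1\le p<\infty$.
\end{thm}

To prove this, we apply $T(s_0,p_0)$ to $|u|^{p/p_0}\delta^{(s_0-s)/p_0}$ and absorb an error term. Our bound for the error does not vanish on the diagonal $x=y$, and this is why the kernel has to be truncated first.

Substituting powers of $u$ and of the distance function is a familiar technique for inequalities with a gradient; see \cite{L}, and the weighted version in \cite[Section~3]{EBK}. The freedom in $p$ reflects a known fact about graphs of bounded degree: by Cheeger's inequality, positivity of the bottom of the spectrum of the $p$-Laplacian does not depend on $p$, see \cite{Dodziuk,KM}. The truncated kernel behaves like such a graph, because its integral in $y$ is at most a constant times the Hardy weight $\delta(x)^{-s}$.

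\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains notation and two elementary lemmas. We prove Theorem~\ref{thm:truncation} in Section~\ref{sec:truncation}, and Theorems~\ref{thm:substitution} and~\ref{thm:main} in Section~\ref{sec:substitution}. Section~\ref{sec:examples}, which is not needed for the proofs, gives an isoperimetric characterization of \eqref{eq:Hardy} and shows that the power of $C_{\theta_0,p_0}$ in \eqref{eq:range} is sharp.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$, where the dependence of $C$ is stated in each proof. All double integrals omit the diagonal $x=y$. Every $u\in L^\infty_c(\Omega)$ is supported in a compact set on which $\delta$ is bounded above and away from zero, so $H_{s,p}(u)<\infty$.

\subsection{Doubling measures}

Balls are open, and the Borel measure $\nu$ satisfies
\[
0<V(x,2r)\le C_\nu V(x,r)<\infty\qquad\text{for all }x\in Z,\ r>0.
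\]
This makes balls totally bounded. As $Z$ is complete, closed bounded sets are therefore compact. If $d(x,y)\le r$, then $B(y,r)\subset B(x,2r)$, so
\begin{equation}\label{eq:sym}
V(y,r)\le C_\nu V(x,r).
\end{equation}
Hence interchanging $x$ and $y$ changes the kernels of $\cE_{s,p}$ and $\cF_{s,p}$ by at most a factor $C_\nu$.

\begin{lem}\label{lem:kernel}
Let $x\in\Omega$, $0<s<p$ and $a>0$. Then
\begin{align}
\int_{Z\setminus\{x\}}\min\Big\{1,\frac{d(x,y)}{\delta(x)}\Big\}^p\frac{d\nu(y)}{d(x,y)^s\,V(x,d(x,y))}&\le \frac{C(s,p,C_\nu)}{\delta(x)^{s}},\label{eq:kernel1}\\
\int_{Z}\Big(\frac{\delta(x)}{\rho(x,y)}\Big)^a\frac{d\nu(y)}{V(x,\rho(x,y))}&\le C(a,C_\nu).\label{eq:kernel2}
\end{align}
\end{lem}

\begin{proof}
Let $t=t(y):=d(x,y)/\delta(x)$. By doubling, the integral of $1/V(x,d(x,y))$ over each annulus $\{2^k\le t<2^{k+1}\}$ is at most $C_\nu$. Thus, for every $a>0$,
\[
\int_{Z\setminus\{x\}}\min\{t,1/t\}^a\,\frac{d\nu(y)}{V(x,d(x,y))}\le C_\nu\sum_{k\in\mathbb Z}2^{a(1-|k|)}<\infty.
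\]
Taking $a=\min\{s,p-s\}$ gives \eqref{eq:kernel1}, since then $\min\{1,t\}^pt^{-s}\le\min\{t,1/t\}^a$. In \eqref{eq:kernel2}, the ball $\{t<1\}$ contributes at most $1$ because $\rho(x,y)\ge\delta(x)$. On its complement we use $\rho(x,y)\ge d(x,y)$ and the same display.
\end{proof}

\subsection{Two numerical inequalities}

\begin{lem}\label{lem:numbers}
Let $0<\eta<1$ and $\lambda,\kappa>0$. There is $C_{\eta,\lambda}<\infty$ such that
\begin{align}
|a^\lambda-b^\lambda|&\le C_{\eta,\lambda}|a-b|^\lambda+\eta(a^\lambda+b^\lambda)&&\text{for }a,b\ge0,\label{eq:num1}\\
|t^\gamma-1|&\le\eta\, t^{-\kappa}&&\text{for }0<t\le1,\ |\gamma|\le\eta\kappa.\label{eq:num2}
\end{align}
\end{lem}

\begin{proof}
Assume that $a\ge b$, and put $\tau:=(1-\eta)^{1/\lambda}$. If $b\ge\tau a$, then $a^\lambda-b^\lambda\le\eta a^\lambda$. Otherwise $a^\lambda\le(1-\tau)^{-\lambda}(a-b)^\lambda$. This proves \eqref{eq:num1}. For \eqref{eq:num2}, concavity of $r\mapsto r^\eta$ gives
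\[
|t^\gamma-1|\le t^{-|\gamma|}-1\le (t^{-\kappa})^\eta-1\le\eta(t^{-\kappa}-1).\qedhere
\]
\end{proof}

\section{Fractional Hardy inequalities and the truncated kernel}\label{sec:truncation}

\begin{proof}[Proof of Theorem~\ref{thm:truncation}]
Let $s:=\theta p$, so that $0<s<p$. We drop the subscripts $s,p$ from $H$, $\cE$ and $\cF$. Implicit constants depend only on $\theta$, $p$ and $C_\nu$. Since $\rho\ge d$, we have $\cF\le\cE$, so $T(s,p)$ implies \eqref{eq:Hardy}.

Conversely, assume \eqref{eq:Hardy} and let $u\in L^\infty_c(\Omega)$. For $x\in\Omega$, put
\[
B_x:=B(x,\delta(x)),\qquad g(x):=\fint_{B_x}|u(z)-u(x)|\,d\nu(z).
\]
We have $\rho(x,z)\le2\delta(x)$ for $z\in B_x$, so Jensen's inequality and doubling give
\begin{equation}\label{eq:g}
H(g)\le\int_\Omega\int_{B_x}\frac{|u(x)-u(z)|^p}{\delta(x)^s\,\nu(B_x)}\,d\nu(z)\,d\nu(x)\lesssim\cF(u).
\end{equation}
Define $v:=0$ on $E$, and for $x\in\Omega$ let
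\[
\phii_x(z):=\big(\tfrac12\delta(x)-d(x,z)\big)_+,\qquad m(x):=\int_Z\phii_x\,d\nu,\qquad v(x):=\frac1{m(x)}\int_Z\phii_x\,u\,d\nu .
\]

\smallskip
\noindent\textbf{Step 1: Pointwise estimates.}
Let $x\in\Omega$ and $d(x,y)\le\delta(x)/4$. Since $\delta$ is $1$-Lipschitz, we have $y\in\Omega$, $|\phii_y-\phii_x|\le\frac32d(x,y)$, and
\[
\big(\tfrac18\delta(x)-d(x,z)\big)_+\le\phii_y(z)\le\big(\tfrac78\delta(x)-d(x,z)\big)_+\qquad\text{for all }z\in Z.
\]
Thus $\phii_y\le\delta(x)\chi_{B_x}$, and $m(y)\gtrsim\delta(x)\nu(B_x)$ by doubling. The case $y=x$ yields
\begin{equation}\label{eq:close}
|v(x)-u(x)|\lesssim g(x).
\end{equation}
Next, $\int_Z\phii_x\,(u-v(x))\,d\nu=0$, and so
\[
v(y)-v(x)=\frac1{m(y)}\int_{B_x}(\phii_y-\phii_x)\,(u-v(x))\,d\nu.
\]
By \eqref{eq:close}, the mean of $|u-v(x)|$ over $B_x$ is at most a constant times $g(x)$. Therefore
\begin{equation}\label{eq:lip}
|v(y)-v(x)|\lesssim\frac{d(x,y)}{\delta(x)}\,g(x)\qquad\text{whenever }d(x,y)\le\delta(x)/4.
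\end{equation}

\smallskip
\noindent\textbf{Step 2: $v\in\Lip_c(\Omega)$.}
Suppose that $|u|\le M$ and that $u$ vanishes outside a compact set $K$ on which $0<a\le\delta\le b$. If $v(x)\ne0$, then $d(x,z)<\delta(x)/2$ for some $z\in K$, and hence $\delta(z)/2<\delta(x)<2\delta(z)$. So $v$ vanishes outside the compact set $\{\delta\ge a/2,\ d(\cdot,K)\le b\}\subset\Omega$. Moreover, $|v|\le M$ and $g\le 2M$. For $x$ in that compact set and any $y\in Z$, we thus have $|v(x)-v(y)|\lesssim Ma^{-1}d(x,y)$. This follows from \eqref{eq:lip} if $d(x,y)\le\delta(x)/4$, and from $|v|\le M$ otherwise. Hence $v$ is Lipschitz.

\smallskip
\noindent\textbf{Step 3: The energy of $v$.}
Let $h(x,y):=g(x)\min\{1,d(x,y)/\delta(x)\}$ for $x\in\Omega$, and $h(x,y):=0$ for $x\in E$. We claim that for $x\ne y$,
\begin{equation}\label{eq:pointwise}
|v(x)-v(y)|\lesssim|u(x)-u(y)|\,\chi_{\{\rho\le4d\}}(x,y)+h(x,y)+h(y,x).
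\end{equation}
If $\rho(x,y)>4d(x,y)$, then $\delta(x)$ or $\delta(y)$ exceeds $4d(x,y)$, and \eqref{eq:lip} applies at that point. If $\rho(x,y)\le4d(x,y)$, then $|v(x)-u(x)|\lesssim h(x,y)$, by \eqref{eq:close} when $x\in\Omega$ and trivially when $x\in E$. Likewise $|v(y)-u(y)|\lesssim h(y,x)$, and the claim follows from the triangle inequality.

Raise \eqref{eq:pointwise} to the power $p$ and integrate against the kernel of $\cE$. On the set $\{\rho\le4d\}$, the kernels of $\cE$ and $\cF$ are comparable by doubling. By \eqref{eq:kernel1} and \eqref{eq:sym}, each of the two terms involving $h$ contributes at most a constant times $H(g)$. With \eqref{eq:g}, we get
\[
\cE(v)\lesssim\cF(u)+H(g)\lesssim\cF(u).
\]
Finally, \eqref{eq:close}, the Hardy inequality for $v$, and \eqref{eq:g} give
\[
H(u)\lesssim H(v)+H(g)\le C_{\theta,p}\,\cE(v)+H(g)\lesssim C_{\theta,p}\,\cF(u).\qedhere
\]
\end{proof}

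\section{The substitution and proof of Theorem~\ref{thm:main}}\label{sec:substitution}

\begin{proof}[Proof of Theorem~\ref{thm:substitution}]
Let $0<\eta<1$ be a number to be fixed below, and suppose that $|s-s_0|\le\eta s_0/3$. Put
\[
\lambda:=\frac p{p_0},\qquad\gamma:=\frac{s_0-s}{p_0},\qquad\kappa:=\frac{s_0}{3p_0},
\]
so that $|\gamma|\le\eta\kappa$ and $s-\kappa p_0\ge s_0/3$. Let $u\in L^\infty_c(\Omega)$. Since $\cF_{s,p}(|u|)\le\cF_{s,p}(u)$, we may assume that $u\ge0$. For $x\in\Omega$ and $y\in Z$, define
\[
w(x):=u(x)^\lambda\delta(x)^\gamma,\qquad k(x,y):=u(x)^\lambda\Big(\frac{\rho(x,y)}{\delta(x)}\Big)^\kappa,
\]
and let both be zero for $x\in E$. Then $w\in L^\infty_c(\Omega)$ and $H_{s_0,p_0}(w)=H_{s,p}(u)$.

Fix $x\ne y$ and write $\rho=\rho(x,y)$. We have
\[
u(x)^\lambda\le k(x,y)\qquad\text{and}\qquad|\rho^{-\gamma}w(x)-u(x)^\lambda|\le\eta\,k(x,y).
\]
For $x\in\Omega$ these follow from $t:=\delta(x)/\rho\le1$ and \eqref{eq:num2}, and for $x\in E$ all terms vanish. The same bounds hold with $x$ and $y$ interchanged. Combining them with \eqref{eq:num1}, we obtain
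\begin{equation}\label{eq:key}
\rho^{-\gamma}|w(x)-w(y)|\le C_{\eta,\lambda}|u(x)-u(y)|^\lambda+2\eta\,k(x,y)+2\eta\,k(y,x).
\end{equation}

Raise \eqref{eq:key} to the power $p_0$ and integrate against $\rho^{-s}V(x,\rho)^{-1}$. Since $\gamma p_0+s=s_0$, the left-hand side becomes $\cF_{s_0,p_0}(w)$. By \eqref{eq:kernel2} with $a=s_0/3$,
\begin{align*}
\int_Z\int_Z\frac{k(x,y)^{p_0}}{\rho^sV(x,\rho)}\,d\nu(y)\,d\nu(x)
&\le\int_\Omega\frac{u(x)^p}{\delta(x)^s}\int_Z\Big(\frac{\delta(x)}{\rho}\Big)^{s-\kappa p_0}\frac{d\nu(y)}{V(x,\rho)}\,d\nu(x)\\
&\le C(s_0,C_\nu)\,H_{s,p}(u).
\end{align*}
By \eqref{eq:sym}, the term with $k(y,x)$ obeys the same bound with an extra factor $C_\nu$. Applying $T(s_0,p_0)$ to $w$, we conclude that
\[
H_{s,p}(u)\le A\,\cF_{s_0,p_0}(w)\le A\,(3C_{\eta,\lambda})^{p_0}\,\cF_{s,p}(u)+AC_1\eta^{p_0}H_{s,p}(u),
\]
where $C_1\ge1$ depends only on $s_0$, $p_0$ and $C_\nu$. In particular, $C_1$ is independent of $\eta$, $s$ and $p$. Choose $\eta:=(2AC_1)^{-1/p_0}$. As $H_{s,p}(u)<\infty$, the last term can be absorbed into the left-hand side. This proves $T(s,p)$ with constant $2A(3C_{\eta,\lambda})^{p_0}$, and we may take $c=\frac{s_0}{3}(2C_1)^{-1/p_0}$.
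\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:truncation}, $\Omega$ satisfies $T(\theta_0p_0,p_0)$ with constant $C(\theta_0,p_0,C_\nu)\,C_{\theta_0,p_0}$. By Theorem~\ref{thm:substitution}, there is $c=c(\theta_0,p_0,C_\nu)>0$ such that $T(\theta p,p)$ holds whenever \eqref{eq:range} does. Since $\cF_{\theta p,p}\le\cE_{\theta p,p}$, this implies the $(\theta,p)$-Hardy inequality.

If $p_0>1$, let
\[
\eps_0:=\min\Big\{\theta_0,\ 1-\theta_0,\ p_0-1,\ \frac{c\,C_{\theta_0,p_0}^{-1/p_0}}{p_0+1}\Big\}.
\]
When $|\theta-\theta_0|<\eps_0$ and $|p-p_0|<\eps_0$, we have $0<\theta<1$, $p>1$ and
\[
|\theta p-\theta_0p_0|\le\theta|p-p_0|+p_0|\theta-\theta_0|\le(p_0+1)\eps_0,
\]
so \eqref{eq:range} is satisfied.
\end{proof}

\section{Examples and Applications}\label{sec:examples}

The two theorems above also give a criterion of Cheeger type, in which $\theta$ and $p$ enter only through their product. It may be compared with the capacitary criterion of \cite{DV}.

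\begin{prop}\label{prop:Cheeger}
Let $0<\theta<1$, $1\le p<\infty$ and $s=\theta p$. Then $\Omega$ satisfies a $(\theta,p)$-Hardy inequality if and only if there is $C\ge1$ such that
\begin{equation}\label{eq:Cheeger}
\int_F\frac{d\nu}{\delta^s}\le C\int_F\int_{Z\setminus F}\frac{d\nu(y)\,d\nu(x)}{\rho(x,y)^s\,V(x,\rho(x,y))}
\end{equation}
for every Borel set $F$ contained in a compact subset of $\Omega$.
\end{prop}

\begin{proof}
For necessity, apply Theorem~\ref{thm:truncation} to $u=\chi_F$ and use \eqref{eq:sym}. For sufficiency, let $u\in L^\infty_c(\Omega)$, apply \eqref{eq:Cheeger} to $F=\{|u|>t\}$, and integrate over $t>0$. This gives $T(s,1)$. Theorem~\ref{thm:substitution} then gives $T(s,p)$, which implies \eqref{eq:Hardy}.
\end{proof}

The proofs show that the constant $c$ in \eqref{eq:range} can be chosen uniformly for $\theta_0$ in compact subsets of $(0,1)$. The punctured ball, which is also considered in \cite[Section~7]{EBK}, shows that no bound with this uniformity can decay more slowly than $C_{\theta_0,p_0}^{-1/p_0}$.

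\begin{example}
Let $Z=\R^n$ with Lebesgue measure, and let $\Omega=B(0,1)\setminus\{0\}$. Fix $p_0>n$, and let $n/2\le s_0:=\theta_0p_0<n$. An inequality of Maz'ya and Shaposhnikova \cite{MS}, see also \cite[Section~1]{FS}, gives
\[
\int_{\R^n}\frac{|u(x)|^{p_0}}{|x|^{s_0}}\,dx\le\frac{C(n,p_0)}{(n-s_0)^{p_0}}\,\cE_{s_0,p_0}(u)\qquad\text{for }u\in\Lip_c(\R^n).
\]
For $x\in\Omega$ we have $\delta(x)=\min\{|x|,1-|x|\}$ and
\[
(1-|x|)^{-s_0}\le C(n)\int_{|y|>1}|x-y|^{-n-s_0}\,dy.
\]
Hence $\Omega$ satisfies a $(\theta_0,p_0)$-Hardy inequality with $C_{\theta_0,p_0}=C'(n,p_0)\,(n-s_0)^{-p_0}$.

On the other hand, the inequality fails when $\theta p=n$. To see this, take $s=n$ and $F=\{r<|x|<1/2\}$ in \eqref{eq:Cheeger}. The left-hand side tends to infinity as $r\to0$. For $x\in F$ we have $\rho(x,y)\ge\max\{|x|,|y|/2\}$, so the double integral is at most a constant times
\[
r^n\int_{|x|>r}|x|^{-2n}\,dx+\int_{|y|\ge1/2}|y|^{-2n}\,dy,
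\]
which is independent of $r$. Thus the inequality fails for a value of $\theta p$ at distance $n-s_0$ from $\theta_0p_0$. As $s_0\to n$, this distance is a fixed multiple of $C_{\theta_0,p_0}^{-1/p_0}$.
\end{example}

\end{document}
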